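\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Product-free sets of density above one third\\ in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group, with density measured by any symmetric generating random walk. We prove that product-free subsets of $G$ have density at most $1/3$, unless $G$ maps onto $\Z/p\Z$ for a prime $p\equiv 2 \pmod 3$. In that case the maximum density is $1/3+1/(3p)$, for the least such $p$. This extends the theorem of Diananda and Yap from finite abelian groups to all countable groups. The constant $1/3$ is sharp whenever $G$ has an unbounded quasimorphism, so we obtain the exact answer for every non-elementary hyperbolic group and, more generally, every countable acylindrically hyperbolic group.
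\end{abstract}

\section{Introduction}

A subset $S$ of a group is \emph{product-free} if the equation $xy=z$ has no solution in $S$. The basic problem is to decide how dense such a set can be. For finite abelian groups the answer has a threshold at $1/3$. Diananda and Yap \cite{DY} showed that the maximum density is $1/3+1/(3p)$ if the order of the group has a prime factor $p\equiv2\pmod 3$, with $p$ the least one, and that it is at most $1/3$ otherwise. Green and Ruzsa \cite{GR} settled the remaining cases. For finite non-abelian groups Gowers \cite{Gow}, answering Babai and S\'os \cite{BS}, showed that the maximum can be arbitrarily small; see the survey \cite{Ked}.

Much less is known for non-amenable groups. Following work of Leader, Letzter, Narayanan and Walters \cite{LLNW} on the free semigroup, Ortega, Ru\'e and Serra \cite{ORS} proved that product-free subsets of a free group have upper density at most $1/2$. Illingworth, Michel and Scott \cite{IMS} obtained the sharp bound for $k$-product-free sets. These proofs rely on reduced words and their prefixes, and the value $1/2$ is the one supplied by a subgroup of index two. It is natural to ask whether, in a general group, a dense product-free set can only exist because of a small quotient. We show that this is so for every density above $1/3$.

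Let $G$ be a countable group and $\mu$ a probability measure on $G$. We call $\mu$ \emph{generating} if its support generates $G$ as a semigroup, and \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. No moment condition is imposed. Writing $\mu^n$ for the $n$th convolution power, we put
\[
\bar d(S)=\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\mu^n(S),
\qquad
d^*(S)=\limsup_{N\to\infty}\ \sup_{M\ge0}\ \frac1N\sum_{n=M+1}^{M+N}\mu^n(S),
\]
so that $\bar d(S)\le d^*(S)$. In a finite group both equal $|S|/|G|$. If $G$ has a quotient of prime order $p\equiv2\pmod3$, take the least such $p$ and set
\[
\theta(G)=\frac13+\frac1{3p}.
\]
If there is no such quotient, set $\theta(G)=1/3$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be a symmetric generating measure on a countable group $G$. Every product-free set $S\subseteq G$ satisfies
\[
d^*(S)\le\theta(G).
\]
\end{theorem}

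The bound is exact for a large class of groups. Recall that $\chi\colon G\to\mathbb R$ is a \emph{quasimorphism} if $\chi(xy)-\chi(x)-\chi(y)$ is bounded.

\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, suppose that $\theta(G)>1/3$ or that $G$ has an unbounded quasimorphism. Then the supremum of $\bar d(S)$ over product-free sets $S\subseteq G$ is $\theta(G)$.
\end{theorem}

Unbounded quasimorphisms exist on non-elementary hyperbolic groups \cite{EF} and on all acylindrically hyperbolic groups \cite{BF,Osin}. For these groups the answer therefore depends only on the abelianisation, and not on the walk. For example, it is $1/2$ for free groups, $2/5$ for $\Z/5\Z*\Z/5\Z$, and $1/3$ for $\Z/7\Z*\Z/7\Z$. It is also $1/3$ for the mapping class group of a closed orientable surface of genus at least three, which is perfect. Without symmetry we still obtain the bound that holds in free groups.

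\begin{theorem}\label{thm:half}
For any generating measure on any countable group, every product-free set $S$ satisfies $d^*(S)\le1/2$.
\end{theorem}

The proofs pass through compact groups, where we find the structure of the sets in question. For $k\ge1$ and $q=3k-1$, let $I=\{k,\dots,2k-1\}\subseteq\Z/q\Z$, and let $D_q$ be the group of maps $a\mapsto\pm a+b$ of $\Z/q\Z$. We write $|\cdot|$ for normalised Haar measure. A measurable set $F$ is \emph{essentially product-free} if $xy\notin F$ for almost every $(x,y)\in F\times F$.

\begin{theorem}\label{thm:compact}
Let $K$ be a compact metrisable group, possibly finite, and let $F\subseteq K$ be essentially product-free with $|F|>1/3$. For some $q=3k-1$ there is a continuous homomorphism $\rho\colon K\to D_q$, with image transitive on $\Z/q\Z$, such that $\rho(x)0\in I$ for almost every $x\in F$. In particular $|F|\le k/q$.
\end{theorem}

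We have not found this statement in the literature even for finite groups. Its proof uses Hamidoune's method of atoms \cite{Ham}, in the form of uncrossing arguments like those in DeVos's classification of critical product sets \cite{DeV}, which is the closest earlier work. For symmetric sets it is related to the Brandt--Thomass\'e theorem on dense triangle-free graphs (see \cite{LPR}). Reducing density problems to compact groups is familiar for amenable groups \cite{BjF}. In the non-amenable case we use the stationary means studied by Bj\"orklund \cite{Bj}, together with the structure theory of Furstenberg \cite{Fur} and Zimmer \cite{Zim}. The main obstacle is that this theory gives only a cocycle over the Poisson boundary, and not a homomorphism defined on $G$.

Section \ref{sec:reduction} reduces Theorems \ref{thm:main} and \ref{thm:half} to a statement about extreme means, Proposition \ref{prop:key}. In Section \ref{sec:compact} we prove Theorem \ref{thm:compact}. In Section \ref{sec:model} we show that, over almost every boundary point, $S$ is modelled by a product-free subset of a compact group. Section \ref{sec:rigid} turns the resulting cocycle into a finite quotient of $G$. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:final} contains some remarks.

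\section{Reduction to extreme means}\label{sec:reduction}

Fix a generating measure $\mu$ and a product-free set $S\subseteq G$. Functions are real-valued, and relations between measurable objects are understood almost everywhere.

We use the following standard properties of the Poisson boundary $(B,\nu)$ of $(G,\mu)$; see \cite{KV}. It is a standard probability space with an ergodic nonsingular $G$-action, and $\mu*\nu=\nu$. The map
\[
u\mapsto\hat u,\qquad \hat u(g)=\int u(g\zeta)\,d\nu(\zeta),
\]
is an order isomorphism from $L^\infty(B)$ onto the bounded functions $h$ that are \emph{harmonic}, meaning $h(g)=\sum_x\mu(x)h(gx)$. By martingale convergence,
\begin{equation}\label{eq:mart}
\sum_g\mu^n(g)\,\hat u(g)^2\longrightarrow\int u^2\,d\nu .
\end{equation}

\begin{definition}
A \emph{system} is a probability space $(\Omega,\lambda)$ with a $G$-action satisfying $\mu*\lambda=\lambda$, together with an equivariant map $\xi\colon\Omega\to B$ of law $\nu$.
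\end{definition}

\begin{lemma}\label{lem:system}
In a system, conditional expectation commutes with $G$ for every invariant $\sigma$-algebra with respect to which $\xi$ is measurable. Every invariant random variable is independent of $\xi$, and conditioning on an invariant event of positive probability gives a system.
\end{lemma}

\begin{proof}
For bounded $a$, the function $g\mapsto\int a(g\omega)\,d\lambda$ is harmonic, so it equals $\widehat{\Phi a}$ for some $\Phi a\in L^\infty(B)$. The map $\Phi$ is positive and equivariant, preserves integrals, and is the identity on $L^\infty(B)$. Such a map is $L^\infty(B)$-linear, so $\Phi a=\E[a\mid\xi]$. It follows that $d(g\lambda)/d\lambda=(d(g\nu)/d\nu)\circ\xi$, which gives the first claim. If $A$ is invariant, then $\E[1_A\mid\xi]$ is invariant and hence constant. This gives the other two.
\end{proof}

If we adjoin to a system a random variable whose conditional law given $\omega$ depends equivariantly on $\omega$, we again get a system. For instance, if $X$ is a system on a standard Borel space, its conditional measures $\lambda_\xi$ satisfy $g\lambda_\xi=\lambda_{g\xi}$. Adjoining to $\omega\in\Omega$ a point of $X$ with law $\lambda_{\xi(\omega)}$ gives the relative product $\Omega\times_BX$.

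We identify means on $G$ with Radon probability measures on the Stone--\v Cech compactification $\beta G$. A function from $G$ to a compact Hausdorff space, such as $1_S$ or $\hat u$, is extended continuously to $\beta G$, and its value at $x$ is its limit as $w\to x$ with $w\in G$. Let $\M$ be the set of means $m$ such that
\[
\mu*m=m\qquad\text{and}\qquad m(\hat u)=\int u\,d\nu\quad\text{for all }u\in L^\infty(B).
\]
These are the \emph{Furstenberg means} of \cite{Bj}. They form a weak-$*$ compact convex set.

\begin{lemma}\label{lem:means}
Let $m\in\M$. There is a map $\xi$ making $(\beta G,m)$ a system such that, for each $u\in L^\infty(B)$ and $m$-almost every $x$,
\begin{equation}\label{eq:conc}
\hat u(x)=u(\xi(x)),\qquad \lim_{w\to x}\int|u(w\zeta)-\hat u(w)|^2\,d\nu(\zeta)=0 .
\end{equation}
Moreover $\xi(xg)=\xi(x)$ for $g\in G$. The set $\M$ is closed under right translation and under conditioning on invariant events, and its extreme points are ergodic.
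\end{lemma}

\begin{proof}
The integral in \eqref{eq:conc} equals $\widehat{u^2}(w)-\hat u(w)^2$. The function $w\mapsto\hat u(gw)$ is harmonic, so its $m$-mean is $\hat u(g)$. Stationarity and Cauchy--Schwarz give $m(\hat u^2)\ge\sum_g\mu^n(g)\hat u(g)^2$. By \eqref{eq:mart} we get $m(\hat u^2)\ge m(\widehat{u^2})$, which proves the second part of \eqref{eq:conc}. By polarisation, $u\mapsto\hat u$ is an equivariant, integral-preserving algebra homomorphism into $L^\infty(\beta G,m)$. As $B$ is standard, it is given by composition with a map $\xi$.

For each $g$ we have $g\nu\le C\nu$ for some constant $C$, since $\mu^n(g)>0$ for some $n$. Hence $|\hat u(wg)-\hat u(w)|\le C\int|u(w\zeta)-\hat u(w)|\,d\nu(\zeta)$, and so $\hat u(xg)=\hat u(x)$ almost everywhere. This gives the claims about right translation. The claim about conditioning follows from Lemma \ref{lem:system}, and it implies that a non-ergodic $m$ is not extreme.
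\end{proof}

The \emph{local density} of $S$ with respect to $m\in\M$ is $D_m=\E_m[1_S\mid\xi]\in L^\infty(B)$. It is characterised by
\begin{equation}\label{eq:affine}
\int uD_m\,d\nu=m(\hat u\,1_S)\qquad(u\in L^\infty(B)),
\end{equation}
and this expression is continuous and affine in $m$. The key result reads as follows.

\begin{proposition}\label{prop:key}
\begin{enumerate}[(a)]
\item Every $m\in\M$ satisfies $D_m\le1/2$.
\item Suppose that $\mu$ is symmetric, that $m_0\in\M$ satisfies $m_0*\mu=m_0$, and that $m$ is an extreme point of $\M$. Then
\[
D_m+D_{m_0}+m(S)\le1
\]
almost everywhere on the set where $D_m>\theta(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:half} assuming Proposition \ref{prop:key}]
Take averages of $\mu^n$ over longer and longer intervals that realise $d^*(S)$, and let $m_0$ be a weak-$*$ cluster point. Then $m_0\in\M$, $m_0*\mu=m_0$ and $m_0(S)=d^*(S)$. Theorem \ref{thm:half} follows from (a).

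Now let $\mu$ be symmetric and write $\theta=\theta(G)$. Put
\[
a=D_{m_0}-\theta,\qquad R=\{a>0\},\qquad A=-\int_{B\setminus R}a\,d\nu\ \ge0 .
\]
For an extreme $m$, put $e=D_m-\theta$ and $b=m(S)-\theta=\int e\,d\nu$. Since $3\theta\ge1$, part (b) gives $e\le\max(0,-a-b)$. We claim that
\begin{equation}\label{eq:linear}
\int_Re\,d\nu+b\le A .
\end{equation}
If $b\le0$, then $e\le-b$ on $R$, and the left side is at most $0$. If $b>0$, then $e\le0$ on $R$ and $e\le-a$ off $R$, so the left side is $2\int_Re+\int_{B\setminus R}e\le A$.

By \eqref{eq:affine} and the Krein--Milman theorem, \eqref{eq:linear} holds for every $m\in\M$. For $m=m_0$ we have $e=a$ and $\int_Ra=A+b$. Thus $2b\le0$, that is, $d^*(S)\le\theta$.
\end{proof}

\section{Proof over a compact group}\label{sec:compact}

The \emph{Andr\'asfai graph} on $\Z/q\Z$, where $q=3k-1$, joins $a$ and $b$ when $b-a\in I$. The group $D_q$ acts on it by automorphisms. We write $N(P)$ for the set of vertices with a neighbour in $P$. An \emph{arc} is a nonempty proper subset of $\Z/q\Z$ consisting of consecutive residues. We begin by characterising these graphs.

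\begin{lemma}\label{lem:graph}
Let $\Lambda$ be a triangle-free $k$-regular graph on a set $V$ of $q=3k-1$ vertices. Suppose that $|P|+|Q|\le2k$ whenever $P,Q\subseteq V$ are nonempty, possibly overlapping, sets with no edges between them. Then $\Lambda$ is isomorphic to the Andr\'asfai graph, and its automorphism group is $D_q$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. The hypothesis says that
\begin{equation}\label{eq:expand}
|N(P)|\ge|P|+k-1\qquad\text{whenever }P\ne\varnothing\text{ and }N(P)\ne V .
\end{equation}
In particular, two distinct vertices have at most $k-1$ common neighbours. Call them \emph{close} if they have exactly $k-1$.

We first show that a vertex $u$ is close to at most two others. Let $v$ be close to $u$, and write $N(u)=C\cup\{w\}$ and $N(v)=C\cup\{x\}$. The set $C\cup\{w,x\}$ has $k+1$ elements, so it spans an edge, which must be $wx$. Thus $C$, $N(w)$ and $N(x)$ are pairwise disjoint, and by their sizes they partition $V$. In particular $N(x)\cap N(u)=\{w\}$. It follows that, given $u$, each of $w$ and $x$ determines the other, and hence determines $v$. Let $v'\ne v$ also be close to $u$, with associated vertices $w'\ne w$ and $x'\ne x$. Then $x'\notin C$, and $x'\notin N(w)$ because $N(x')\cap N(u)=\{w'\}$. Hence $x'\in N(x)$. Three vertices close to $u$ would therefore give a triangle.

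Call $P$ \emph{tight} if $1\le|P|\le k$ and $|N(P)|=|P|+k-1$. Every neighbourhood $N(w)$ is tight, being independent. If $P$ is tight and meets $N(w)$, then $P\cap N(w)$ is tight. Indeed, let $Q=V\setminus N(P)$, so that $|Q|=2k-|P|\ge k$. Each of the pairs
\[
(P\cap N(w),\,Q\cup N(w)),\qquad(P\cup N(w),\,Q\cap N(w))
\]
has no edges between its two sets, and the four sizes add up to $4k$. The first pair has total size at most $2k$, which forces $Q\cap N(w)\ne\varnothing$. The second then also has total size at most $2k$. So both have total size $2k$, and the claim follows.

Next we show that tight sets are connected in the closeness graph. Let $P$ be a minimal counterexample, with components $P_1,\dots,P_r$, and let $c$ be the number of vertices adjacent to all of $P$. For any other $w\in N(P)$ the set $P\cap N(w)$ is a smaller tight set, so it meets only one $P_i$. Connectedness gives $|N(P_i)|\le|P_i|+k-1$, and equality holds by \eqref{eq:expand}. Therefore
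\[
|P|+k-1=c+\sum_{i=1}^r(|P_i|+k-1-c).
\]
As $r\ge2$, we get $c=k-1$. But then any two vertices of $P$ are close, a contradiction.

Hence each neighbourhood lies in one component of the closeness graph. If $C$ is such a component and $W=N(C)$, then $N(W)=C$ and $|W|=|C|$ by regularity. By \eqref{eq:expand}, $C=V$. So the closeness graph is a path or a cycle. It has $q$ distinct connected subsets of size $k$, namely the neighbourhoods, so it is a cycle. Identify it with $\Z/q\Z$.

Consecutive vertices have consecutive arcs as neighbourhoods, so $N(v)=N(0)+v$ for all $v$, or $N(v)=N(0)-v$ for all $v$. The second option gives a loop, since $N(0)$ contains an element of the form $2v$. Thus $N(0)$ is a symmetric arc of length $k$ avoiding $0$, which means $N(0)=I$. Finally, automorphisms preserve closeness, so they lie in $D_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
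Write $\alpha=|F|$, $R=F\cup F^{-1}$ and $F_0=F\cap F^{-1}$, so that $|R|+|F_0|=2\alpha$. Call a pair $(P,Q)$ of measurable sets \emph{separated} if $x^{-1}y\notin R$ for almost all $(x,y)\in P\times Q$. Call it a \emph{cross} if, in addition, both sets have positive measure. Its \emph{weight} is $|P|+|Q|$. These notions are symmetric in $P$ and $Q$ and invariant under left translation.

The pair $(R,F_0)$ is a cross. It is separated because a relation $y=xz$ with $x\in F_0$ and $y,z\in R$ can always be rearranged into a product of two elements of $F$ lying in $F$. If $F_0$ were null, then $F$, $F^{-1}$ and $yF^{-1}$ would be essentially disjoint for almost every $y\in F$, contrary to $\alpha>1/3$.

Let $W\ge2\alpha$ be the supremum of the weights of crosses, and call a cross of weight $W$ \emph{optimal}. Both sets in a cross have measure at most $1-|R|$. So in a cross of weight at least $2\alpha$, both have measure at least $3\alpha-1>0$. Take a sequence of such crosses with weights tending to $W$, and pass to weak limits $u,v\in L^2(K)$ of their indicator functions. Convolution with $1_R$ is a compact operator, so $\iint u(x)v(y)1_R(x^{-1}y)=0$. The sets $\{u>0\}$ and $\{v>0\}$ thus form a cross of weight at least $\int u+\int v=W$. Hence $u$ and $v$ are the indicators of an optimal cross. The same argument shows that there is an optimal cross $(H,H')$ with $h=|H|>0$ as small as possible.

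Let $(P,Q)$ be separated, with $|P\cap xH|>0$. Then $(P\cap xH,\,Q\cup xH')$ is a cross, so it has weight at most $W$. Adding up the four measures shows that
\begin{equation}\label{eq:uncross}
(P\cup xH,\ Q\cap xH')\text{ is separated and has weight at least }|P|+|Q| .
\end{equation}
If $(P,Q)$ is optimal, then $|Q|\ge h$, and so $|Q\cap xH'|\ge|Q|-|xH\setminus P|>0$. Both new pairs are then crosses, and hence both are optimal. By the choice of $h$,
\begin{equation}\label{eq:atom}
(P,Q)\text{ optimal and }|P\cap xH|>0\quad\Longrightarrow\quad|xH\setminus P|=0 .
\end{equation}
In particular, two left translates of $H$ are essentially equal or essentially disjoint. The closed subgroup $L=\{x:|xH\triangle H|=0\}$ satisfies $h|L|=\int|xH\cap H|\,dx=h^2$. So $L$ is open and $H$ is essentially a right coset of $L$. After a left translation we may assume that $H$ is an open subgroup, of index $q$ say.

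Let $T$ be the union of the cosets $Hx$ that meet $R$ in positive measure, and write $|T|=k/q$. By optimality $H'=K\setminus T$ up to a null set, so $W=(q-k+1)/q$. By \eqref{eq:atom} applied to $(H',H)$, the set $T$ is also a union of left cosets. Then $T^{-1}$ is a union of right cosets that essentially contains $R$, whence $T^{-1}=T$. In particular each left coset in $T$ meets $R$ in positive measure.

We claim that $T$ is product-free. Start from $(R,F_0)$ and apply \eqref{eq:uncross} once for each left coset in $T$. We obtain a pair $(T,F_1)$ of weight at least $2\alpha$ with $F_1\subseteq T\setminus TT$, up to null sets. Writing $|T\cap TT|=\ell/q$, this gives
\begin{equation}\label{eq:ell}
2k-\ell>2q/3 .
\end{equation}
Also $W>2/3$ gives $3k\le q+2$. Therefore $3\ell<6k-2q\le4$, and $\ell\le1$.

Suppose that $\ell=1$. Then $T\cap TT=xH=Hx$ for some $x$. Take $t_1t_2=t_3$ in $T$. Since $T=T^{-1}$, all three elements lie in $T\cap TT$. Hence $xH=x^2H$, and $x\in H$. Now $H\subseteq T$, so $T\subseteq TT$ and $k=\ell=1$. Then \eqref{eq:ell} gives $q=1$, which contradicts $|H'|>0$. This proves the claim.

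It follows that $(T,T)$ is a cross, so $2k\le q-k+1$. Since $k/q\ge\alpha>1/3$, we conclude that $q=3k-1$ and $W=2k/q$. Join $xH$ and $yH$ when $x^{-1}y\in T$. This defines a triangle-free $k$-regular graph on $K/H$. Two nonempty vertex sets with no edges between them lift to a cross, so Lemma \ref{lem:graph} applies. Identify the graph with the Andr\'asfai graph so that $H$ corresponds to $0$. The action of $K$ on $K/H$ is the required $\rho$, because $F\subseteq T$ up to a null set.
\end{proof}

A transitive subgroup $\Gamma\le D_q$ is either the group of all rotations or has its rotations as a subgroup of index two. In both cases it has a quotient of prime order $p\le q$ with $p\equiv2\pmod3$. As $k/q=1/3+1/(3q)$, we obtain
\begin{equation}\label{eq:quotient}
\theta(G)\ge k/q\quad\text{if a transitive subgroup of $D_q$ is a quotient of $G$.}
\end{equation}

We will also need a rigidity property of the sets in Theorem \ref{thm:compact}. Fix $q=3k-1$, a continuous $\rho\colon K\to D_q$ with transitive image, and a point $o\in\Z/q\Z$. For $v\colon K\to[0,1]$, let $J(v)$ be the set of $b\in\Z/q\Z$ such that $v$ has positive integral over $\{y:\rho(y)o=b\}$. Note that
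\begin{equation}\label{eq:Jequiv}
J\big(v(\kappa^{-1}\,\cdot\,)\big)=\rho(\kappa)J(v)\qquad(\kappa\in K).
\end{equation}

\begin{lemma}\label{lem:marker}
Let $|F|>1/3$, with $\rho(z)o\in I$ for almost every $z\in F$. Let $u,v\colon K\to[0,1]$ have integrals at most $1/2$, and suppose that
\[
\iint u(x)v(y)1_F(xy)\,dx\,dy=0,\qquad\int u+\int v+|F|>1 .
\]
Then $J(v)$ is an arc, and it is determined by $u$ and $F$.
\end{lemma}

\begin{proof}
We first record a fact about the Andr\'asfai graph. If $P$ and $Q$ are nonempty and have no edges between them, then $|P|+|Q|\le2k$, and equality forces $Q$ to be an arc equal to the complement of $N(P)$. This holds because $N(Q)=Q+I$, and adding $\{0,1\}$ to a nonempty proper subset increases its size by the number of its maximal arcs.

Put $\eps=k-q|F|$, so that $0\le\eps<1/3$. Let $u_a$ be the average of $u$ on $\{x:\rho(x)a=0\}$, and $v_b$ the average of $v$ on $\{y:\rho(y)o=b\}$. Each of these sets has measure $1/q$. If $a$ and $b$ are adjacent and $x,y$ lie in the corresponding sets, then $xy\in\{z:\rho(z)o\in I\}$. The part of this last set outside $F$ has measure $\eps/q$. Hence, for adjacent $a$ and $b$, $u_a>0$ implies $v_b\le\eps$, and $v_b>0$ implies $u_a\le\eps$. Define
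\[
P=\{u_a>0\},\quad P^+=\{u_a>\eps\},\quad Q=\{v_b>0\},\quad Q^+=\{v_b>\eps\},
\]
so that $Q=J(v)$. There are no edges between $P^+$ and $Q$, or between $P$ and $Q^+$. The sums $U=\sum u_a$ and $V=\sum v_b$ are at most $q/2$, so the hypothesis gives
\begin{equation}\label{eq:UV}
U+V>2k-1+\eps,\qquad \min(U,V)>\frac{k-1}2+\eps .
\end{equation}

Suppose that $P^+$ is empty, and let $s=|Q^+|$. If $s=0$, then $U+V\le2\eps q$, which contradicts \eqref{eq:UV} since $\eps<1/3$. If $s\ge1$, then $U\le\eps(2k-s)$ and $V\le s+\eps(q-s)$. The second inequality in \eqref{eq:UV} gives $\eps(2k-s-1)>(k-1)/2$, so $s<(k+1)/2$. The first gives $s+\eps(5k-2-2s)>2k-1$, so $s>k-1$. No integer satisfies both. Thus $P^+$ is nonempty, and by symmetry so is $Q^+$.

Suppose now that $|P^+|+|Q|\le2k-1$, and put $j=2k-1-|P^+|-|Q^+|\ge0$. Then $|Q\setminus Q^+|\le j$ and $|P\setminus P^+|\le j+1$. Hence
\[
U+V\le2k-1-j+\eps(2j+1)\le2k-1+\eps ,
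\]
contrary to \eqref{eq:UV}. So $|P^+|+|Q|=2k$, and $Q$ is an arc equal to the complement of $N(P^+)$.
\end{proof}

\section{A compact model for the set}\label{sec:model}

Let $K$ be a compact metrisable group and $c\colon G\times B\to K$ a measurable cocycle, so that $c(gh,\zeta)=c(g,h\zeta)c(h,\zeta)$. The \emph{skew product} is the system $Y=B\times K$, with the product of $\nu$ and Haar measure and the action $g(\zeta,z)=(g\zeta,c(g,\zeta)z)$.

\begin{lemma}\label{lem:equi}
Suppose that $Y$ is ergodic. On any system, let $t$ be an invariant random variable, and let $\kappa$ be a $K$-valued random variable with $\kappa(g\omega)=c(g,\xi(\omega))\kappa(\omega)$. Then $t$, $\xi$ and $\kappa$ are independent, and $\kappa$ is Haar distributed.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:system} we may condition on any event defined by $t$. So it suffices to show that the conditional law $\tau_\xi$ of $\kappa$ given $\xi$ is Haar measure. We have $\tau_{g\xi}=c(g,\xi)\tau_\xi$. For $v\in C(K)$, the function $(\xi,z)\mapsto\int v(z^{-1}\kappa)\,d\tau_\xi(\kappa)$ is invariant on $Y$, so it equals its integral $\int v$. It is continuous in $z$, so we may put $z=1$.
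\end{proof}

The next statement is the Furstenberg--Zimmer and Mackey description of the maximal isometric extension \cite{Fur,Zim}. We include the usual argument, because our base measure is not invariant.

\begin{lemma}\label{lem:FZ}
Let $X$ be an ergodic system on a standard Borel space. There are an ergodic skew product $Y=B\times K$, a closed subgroup $L\le K$, and an equivariant measure-preserving map $\pi\colon X\to B\times K/L$ over $B$ with the following property. For every system $\Omega$, every bounded invariant function $M(\omega,y)$ on $\Omega\times_BX$ depends on $y$ only through $\pi(y)$.
\end{lemma}

\begin{proof}
The group $G$ acts isometrically on the field of Hilbert spaces $L^2(\lambda_\xi)$. Take a maximal family of mutually orthogonal, nonzero, invariant measurable fields of finite-dimensional subspaces $V^i_\xi$. The family is countable, and the dimensions $d_i$ are constant since $B$ is ergodic. Measurable orthonormal bases give a map $e\colon X\to\prod\mathbb R^{d_i}$ and a cocycle $c$ with values in $O=\prod O(d_i)$, such that $e(gy)=c(g,\xi(y))e(y)$.

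Choose countably many bounded functions generating the invariant $\sigma$-algebra of the skew product $B\times O$. Their restrictions to $\{\zeta\}\times O$ form a point $p(\zeta)\in L^2(O)^{\mathbb N}$, and $p(g\zeta)=c(g,\zeta)p(\zeta)$. Orbit spaces of compact groups acting on Polish spaces are standard, so by ergodicity $p$ takes values in one $O$-orbit. After a measurable change of bases, $p$ is constant. Its stabiliser $K$ then contains the values of $c$, and every invariant function on $B\times O$ factors through $K\backslash O$. An invariant function on $B\times K$ extends to one on $B\times O$ by means of a Borel section of $K\backslash O$, so it is constant. Thus $Y=B\times K$ is ergodic.

As $X$ is ergodic, $e$ takes values in a single $K$-orbit, which we identify with $K/L$. Let $\pi=(\xi,e)$. Lifting $e(y)$ to a uniformly random element of its coset and applying Lemma \ref{lem:equi} shows that $\pi$ preserves measure.

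Given $M$, let $M'(\omega,\cdot)$ be the component of $M(\omega,\cdot)$ orthogonal to all the $V^i_{\xi(\omega)}$. The kernels $\E[M'(\omega,y)M'(\omega,y')\mid\xi]$, with expectation taken over $\omega$, define an invariant field of positive compact operators on $L^2(\lambda_\xi)$. If these were nonzero, their top eigenspaces would enlarge our maximal family. So $M'=0$. All functions in the $V^i_\xi$ are functions of $\pi$, and the lemma follows.
\end{proof}

From now on fix an extreme point $m\in\M$. Let $X$ be the factor of $(\beta G,m)$ given by
\[
x\mapsto\big(\xi(x),(1_S(gx))_{g\in G}\big)\in B\times\{0,1\}^G .
\]
It is ergodic by Lemma \ref{lem:means}, and $1_S$ is a function on it. Take $K,c,Y,\pi$ from Lemma \ref{lem:FZ}. For $a\in L^\infty(X)$, let $a^\flat$ be $\E[a\mid\pi]$, regarded as a function on $Y$. Put
\[
f=(1_S)^\flat,\qquad f^g=f\circ g^{-1},\qquad f^g_\zeta=f^g(\zeta,\cdot),\qquad f_\zeta=f(\zeta,\cdot),
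\]
and let $F_\zeta=\{f_\zeta>0\}\subseteq K$. Then
\begin{equation}\label{eq:fint}
\int_Kf^g_\zeta=D_m(g^{-1}\zeta),\qquad|F_\zeta|\ge D_m(\zeta).
\end{equation}

Let $\mathcal P$ be the set of probability measures on $B\times K$ with first marginal $\nu$, with the weak-$*$ topology from $L^1(B;C(K))$. It is compact and metrisable, and $K$ acts on it continuously by left multiplication in the second coordinate. For $w\in G$, let $\phi_w\in\mathcal P$ be the law of $(\zeta,c(w,\zeta))$. This extends to a continuous map $x\mapsto\phi_x$ on $\beta G$.

The following lemma transfers product-freeness to $K$. The mean $m'$ in it need not be $m$.

\begin{lemma}\label{lem:transfer}
Let $m'\in\M$ and $g\in G$. For $m'$-almost every $x$ we have $\phi_{gx}=c(g,\xi(x))\phi_x$, and
\begin{equation}\label{eq:transfer}
1_S(xg)\iint f_{\xi(x)}(\kappa z)\,f^g_\zeta(z)\,dz\,d\phi_x(\zeta,\kappa)=0 .
\end{equation}
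\end{lemma}

\begin{proof}
Apply \eqref{eq:conc} to $v(c(g,\cdot))$, for $v$ in a countable dense subset of $C(K)$. It shows that, as $w\to x$, the function $\zeta\mapsto c(g,w\zeta)$ converges in measure to the constant $c(g,\xi(x))$. The first claim now follows from the cocycle identity.

For $a\in L^\infty(X)$ put
\[
\Psi_x(a)=\lim_{w\to x}\int_Xa(wy)\,1_S(g^{-1}y)\,dy .
\]
If $wg\in S$, then $1_S(wy)1_S(g^{-1}y)=0$, since $S$ is product-free. Thus $\Psi_x(1_S)=0$ whenever $1_S(xg)=1$. It therefore suffices to prove that, for each $a$ and almost every $x$,
\begin{equation}\label{eq:formula}
\Psi_x(a)=\iint a^\flat(\xi(x),\kappa z)\,f^g_\zeta(z)\,dz\,d\phi_x(\zeta,\kappa).
\end{equation}
We have $\int|a(wy)|\,dy=\hat u(w)$, where $u(\xi)=\int|a|\,d\lambda_\xi$. So by \eqref{eq:conc},
\begin{equation}\label{eq:dominate}
|\Psi_x(a)|\le\int|a|\,d\lambda_{\xi(x)}
\end{equation}
almost everywhere. The right side of \eqref{eq:formula} obeys the same bound.

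By \eqref{eq:dominate} and the Radon--Nikodym theorem, there is a bounded function $M$ on $(\beta G,m')\times_BX$ with $\Psi_x(a)=\int a(y)M(x,y)\,d\lambda_{\xi(x)}(y)$. It is invariant, because $\Psi_{hx}(a)=\Psi_x(a\circ h)$ for $h\in G$. By Lemma \ref{lem:FZ}, $\Psi_x(a)=0$ when $a^\flat=0$. We may thus assume that $a$ is a function of $\pi$. By linearity and approximation in $L^1$, we may further assume that $a^\flat(\xi,z)=u(\xi)v(z)$ with $u$ bounded and $v$ continuous. Then
\[
\Psi_x(a)=\lim_{w\to x}\iint u(w\zeta)\,v(c(w,\zeta)z)\,f^g_\zeta(z)\,dz\,d\nu(\zeta).
\]
By \eqref{eq:conc} we may replace $u(w\zeta)$ by $u(\xi(x))$, and \eqref{eq:formula} follows from the definition of $\phi_x$.
\end{proof}

\begin{proposition}\label{prop:local}
For almost every $\zeta$, some right translate of $F_\zeta$ is essentially product-free.
\end{proposition}

\begin{proof}
Choose $x$ with law $m$, and then $(\zeta,\kappa)$ with law $\phi_x$. Let $G$ fix $\zeta$ and multiply $\kappa$ by the cocycle. By Lemma \ref{lem:transfer} this is a system. Write $\xi=\xi(x)$, and let $y$ be the image of $x$ in $X$. Equation \eqref{eq:transfer} with $g=1$ says that
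\begin{equation}\label{eq:zero}
\E\Big[1_S(y)\int f_\xi(\kappa z)f_\zeta(z)\,dz\Big]=0 .
\end{equation}

For $u\in L^\infty(B)$ and $v\in C(K)$, the function
\[
((\xi,z),y)\mapsto\E[u(\zeta)v(z^{-1}\kappa)\mid y]
\]
is invariant on $Y\times_BX$. By Lemma \ref{lem:FZ} it is a function of $\pi(y)$ for almost every $z$, and by continuity this holds for $z=1$. Hence $(\zeta,\kappa)$ and $y$ are conditionally independent given $\pi(y)$. We may therefore replace $1_S(y)$ in \eqref{eq:zero} by $f_\xi(\kappa_2)$, where $\kappa_2$ is a uniformly random element of the coset in $K/L$ given by $\pi(y)$.

The variable $t=\kappa^{-1}\kappa_2$ is invariant. By Lemma \ref{lem:equi}, $(\zeta,t)$, $\xi$ and $\kappa$ are independent, and $\kappa$ is Haar distributed. So for $\nu$-almost every $\zeta$ there is $t\in K$ such that
\[
\iint f_\xi(\kappa t)\,f_\xi(\kappa z)\,f_\zeta(z)\,d\kappa\,dz=0\qquad\text{for almost every }\xi .
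\]
The left side is continuous in $f_\xi\in L^2(K)$. For almost every $\zeta$, the function $f_\zeta$ lies in the support of the law of $f_\xi$ in this separable space, and so we may take $\xi=\zeta$. The resulting identity says that $F_\zeta t^{-1}$ is essentially product-free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(a)]
An essentially product-free set has measure at most $1/2$. So $D_m\le1/2$ for extreme $m$, by \eqref{eq:fint} and Proposition \ref{prop:local}. The general case follows from \eqref{eq:affine} and the Krein--Milman theorem.
\end{proof}

\section{From the cocycle to a finite quotient}\label{sec:rigid}

We keep the notation of Section \ref{sec:model}. Where $D_m>1/3$, Theorem \ref{thm:compact} gives a homomorphism $\rho\colon K\to D_q$, and hence a bundle of $q$-cycles over $B$ on which $G$ acts. We show that, if Proposition \ref{prop:key}(b) fails, then Lemma \ref{lem:marker} produces a section of the associated bundle of arcs with a finite orbit. Such a section yields a finite quotient of $G$.

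\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
Suppose the statement is false. Then there are $\delta>0$ and a set $E\subseteq B$ of positive measure on which
\[
D_m>\theta(G),\qquad D_m+D_{m_0}+m(S)\ge1+2\delta .
\]
By Proposition \ref{prop:local} and Theorem \ref{thm:compact}, for almost every $\xi\in E$ there are $q=3k-1$, a continuous $\rho\colon K\to D_q$ with transitive image, and a point $o$, such that $\rho(z)o\in I$ for almost every $z\in F_\xi$. There are only countably many triples $(q,\rho,o)$. After shrinking $E$, we may assume that one triple works for all $\xi\in E$. Put $\Gamma=\rho(K)$. Since $k/q\ge|F_\xi|>\theta(G)$, it is enough by \eqref{eq:quotient} to show that $\Gamma$ is a quotient of $G$.

\medskip\noindent\emph{Step 1: the functions to be compared.}
Choose a Borel set of representatives for the orbits of the compact group $K$ on $\mathcal P$. Let $x$ have law $m_0$, let $\phi^\circ$ represent the orbit of $\phi_x$, and choose $\kappa$ uniformly among the solutions of $\kappa\phi^\circ=\phi_x$. By Lemma \ref{lem:transfer}, we get a system in which $\phi^\circ$ is invariant and $\kappa$ transforms by the cocycle. By Lemma \ref{lem:equi}, $\phi^\circ$, $\xi$ and $\kappa$ are independent, and $\kappa$ is Haar distributed. For $g\in G$ define
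\[
u_g(\phi^\circ,\xi,\kappa)=\E[1_S(xg)\mid\phi^\circ,\xi,\kappa],\qquad
\bar u_g(\phi^\circ,\xi)=\int_Ku_g(\phi^\circ,\xi,\kappa)\,d\kappa .
\]
Conditioning $m_0$ on an event defined by $\phi^\circ$ and translating on the right by $g$ gives an element of $\M$. So part (a) shows that $\bar u_g\le1/2$. Since $m_0*\mu=m_0$ and $\xi(xg)=\xi(x)$, we also have
\begin{equation}\label{eq:avg}
\sum_g\mu^n(g)\,\E[\bar u_g\mid\xi]=D_{m_0}(\xi)\qquad\text{for all }n .
\end{equation}
Finally, \eqref{eq:transfer} gives, for almost every $(\phi^\circ,\xi)$ and $\phi^\circ$-almost every $(\zeta,\kappa')$,
\begin{equation}\label{eq:cross}
\iint u_g(\phi^\circ,\xi,\kappa)\;f^g_\zeta(\kappa'^{-1}z)\;1_{F_\xi}(\kappa z)\,d\kappa\,dz=0 .
\end{equation}

\noindent\emph{Step 2: choosing $g$.}
Put $b(g)=\int D_m(g^{-1}\zeta)\,d\nu(\zeta)$ and let $g$ have law $\mu^n$. As $\mu$ is symmetric, $g^{-1}$ also has law $\mu^n$. Hence $b(g)$ has mean $m(S)$, and by \eqref{eq:mart} the mean of
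\[
\eta(g)=\int|D_m(g^{-1}\zeta)-b(g)|^2\,d\nu(\zeta)
\]
tends to zero as $n\to\infty$. Choose $g$, $\phi^\circ$ and $\xi$ independently, with $\xi$ distributed according to $\nu$ conditioned on $E$. By \eqref{eq:avg}, the sum $\bar u_g(\phi^\circ,\xi)+b(g)+D_m(\xi)$ has mean at least $1+2\delta$. It is at most $3/2$, so it exceeds $1+\delta$ with probability at least $2\delta$.

We can therefore find elements $g_n$ with $\eta(g_n)\to0$ such that, for each $n$, with probability at least $\delta$ the measure $\phi^\circ$ is \emph{good}. By this we mean that
\begin{equation}\label{eq:good}
\bar u_{g_n}(\phi^\circ,\xi)+b(g_n)+D_m(\xi)>1+\delta
\end{equation}
for a set of $\xi\in E$ of positive measure. Put
\[
B_n=\{\zeta:D_m(g_n^{-1}\zeta)\ge b(g_n)-\delta\},\qquad\sigma_n(\zeta)=J(f^{g_n}_\zeta).
\]
Then $\nu(B_n)\to1$, by Chebyshev's inequality.

For almost every good $\phi^\circ$ we may fix $\xi\in E$ satisfying both \eqref{eq:cross} and \eqref{eq:good}. For $\phi^\circ$-almost every $(\zeta,\kappa')$ with $\zeta\in B_n$, Lemma \ref{lem:marker} then applies to
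\[
F=F_\xi,\qquad u=u_{g_n}(\phi^\circ,\xi,\cdot),\qquad v=f^{g_n}_\zeta(\kappa'^{-1}\,\cdot\,).
\]
Here we use \eqref{eq:fint} and part (a) to estimate $\int v$ and $|F|$. Neither $u$ nor $F$ depends on $(\zeta,\kappa')$. By \eqref{eq:Jequiv}, there is thus a single arc $J_0$, depending on $n$ and $\phi^\circ$, such that
\begin{equation}\label{eq:aligned}
\sigma_n(\zeta)=\rho(\kappa')^{-1}J_0\qquad\text{for $\phi^\circ$-almost every $(\zeta,\kappa')$ with }\zeta\in B_n .
\end{equation}

\noindent\emph{Step 3: a finite orbit of sections.}
Let $\A$ be the set of arcs. Let $\Sigma$ be the space of measurable maps from $B$ to probability measures on $\A$, which is compact and metrisable in the weak-$*$ topology. The group $G$ acts on $\Sigma$ by homeomorphisms, through
\[
(g\psi)(g\zeta)=\rho(c(g,\zeta))\,\psi(\zeta).
\]
Call $\psi$ a \emph{section} if its values are point masses, and regard it then as a map $B\to\A$. The set of sections is $G$-invariant.

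For $x\in\beta G$ and $J\in\A$, let $\psi_{x,J}(\zeta)$ be the conditional law of $\rho(\kappa')^{-1}J$ given $\zeta$, when $(\zeta,\kappa')$ has law $\phi_x$. The element $\psi_{x,J}\in\Sigma$ depends continuously on $x$. For $w\in G$, the element $\psi_{w,J}$ is the image under $w^{-1}$ of the constant section $J$. Hence $\psi_{xg,J}=g^{-1}\psi_{x,J}$ for all $x\in\beta G$ and $g\in G$. Let $\tau$ be the law of $\psi_{x,J}$, where $x$ has law $m_0$ and $J$ is independent and uniform in $\A$. From $m_0*\mu=m_0$ we obtain
\begin{equation}\label{eq:stat}
\tau=\sum_g\mu(g)\,g^{-1}\tau .
\end{equation}

Let $C_n$ be the set of $\psi\in\Sigma$ that agree on $B_n$ with the point mass at $\sigma_n$. If $\phi^\circ$ is good and $J=\rho(\kappa)J_0$, then $\psi_{x,J}\in C_n$, by \eqref{eq:aligned} and $\phi_x=\kappa\phi^\circ$. Therefore $\tau(C_n)\ge\delta/|\A|$ for every $n$. Consequently the pairs $(\psi,\psi')$ lying in $C_n\times C_n$ for infinitely many $n$ have positive $\tau\times\tau$ measure. Since $\nu(B_n)\to1$, every such pair consists of two equal sections. Thus $\tau$ has an atom at a section.

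Among all sections, let $s_1,\dots,s_r$ be the finitely many atoms of largest mass. By \eqref{eq:stat}, this set is mapped to itself by the support of $\mu$. It is therefore $G$-invariant.

\medskip\noindent\emph{Step 4: the quotient.}
Define $\Theta\colon Y\to\A^r$ by $\Theta(\zeta,z)=(\rho(z)^{-1}s_i(\zeta))_{i\le r}$. This map is equivariant when $G$ permutes the coordinates as it permutes the $s_i$. Since $Y$ is ergodic, the values taken with positive probability form a single $G$-orbit $\mathcal O$. The group $\Gamma$ acts diagonally on $\mathcal O$, and this action commutes with that of $G$.

The $\Gamma$-orbit of $\Theta(\zeta,z)$ depends only on $\zeta$, so $\mathcal O/\Gamma$ is a finite factor of $B$. A stationary measure on a finite $G$-set is invariant. So if $u$ is the indicator of a fibre of $B\to\mathcal O/\Gamma$, then $\hat u$ is constant, and hence so is $u$. This shows that $\Gamma$ is transitive on $\mathcal O$. Two commuting transitive permutation groups are regular and isomorphic, so the image of $\Gamma$ in $\operatorname{Sym}(\mathcal O)$ is a quotient of $G$.

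It remains to see that $\Gamma$ acts faithfully. The kernel is normal in $\Gamma$ and fixes an arc, so it is trivial if $q=2$. If $q\ge5$, a nontrivial kernel would be generated by a single reflection, which would be central in $\Gamma$. But a reflection commutes with at most four elements of $D_q$, while $|\Gamma|\ge q$. Hence $\Gamma$ is a quotient of $G$, and we have the desired contradiction.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The upper bound is Theorem \ref{thm:main}. If $G$ maps onto $\Z/p\Z$ with $p=3k-1$, the preimage of $I$ is product-free. It has density $k/p=1/3+1/(3p)$, since the averages of the projected walk converge to the uniform measure. This settles the case $\theta(G)>1/3$.

Now let $\chi$ be unbounded, with $|\chi(xy)-\chi(x)-\chi(y)|\le\Delta$ for all $x,y$. We first show that $\mu^n(|\chi|\le C)\to0$ for every $C$. Since $\chi(g)+\chi(g^{-1})$ is bounded, we can choose $g$ with $\chi(g)-\chi(g^{-1})>2C+4\Delta$. Choose $\ell$ with $\mu^\ell(g)>0$, and cut the first $n$ steps of the walk into blocks of length $\ell$ and a remainder. The number $N$ of blocks with product $g^{\pm1}$ tends to infinity in probability. Given their positions and all the other steps, their signs are independent and uniform, by symmetry. Changing one block from $g^{-1}$ to $g$ increases the value of $\chi$ on the whole product by more than $2C$. So the sign patterns with $|\chi|\le C$ form an antichain, and by Sperner's theorem they have probability $O(N^{-1/2})$. This proves the claim.

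We finish with the dilation argument of Erd\H os \cite{Erd}. Fix $0<\eps<1/6$ and $t_0>0$ with $t_0\Delta\le\eps$. For $0<t<t_0$, the set
\[
S_t=\{g:\ t\chi(g)\bmod1\in(1/3+\eps,\ 2/3-\eps)\}
\]
is product-free, because $x,y\in S_t$ implies that $t\chi(xy)$ is within $1/3$ of an integer. As $|\chi(g)|\to\infty$, the proportion of $t\in(0,t_0)$ with $g\in S_t$ tends to $1/3-2\eps$. Hence the average of $\mu^n(S_t)$ over $t$ tends to $1/3-2\eps$. By Fatou's lemma, some $t$ satisfies $\bar d(S_t)\ge1/3-2\eps$. Let $\eps\to0$.
\end{proof}

\section{Final remarks}\label{sec:final}

Our results apply to other densities as well. On a free group, the cluster points of the spherical averages used in \cite{ORS} are Furstenberg means for the simple random walk, as observed in \cite{Bj}. So Proposition \ref{prop:key}(a) contains the bound $1/2$ of Ortega, Ru\'e and Serra.

If $G$ is amenable, it has a generating measure with trivial Poisson boundary \cite{KV}. Then $\M$ is the set of all left-invariant means, and $c$ is a homomorphism with dense image. Proposition \ref{prop:local}, Theorem \ref{thm:compact} and \eqref{eq:quotient} give $m(S)\le\theta(G)$ for every extreme invariant mean, and hence for every invariant mean. So product-free sets in $G$ have upper Banach density, in the sense of F\o lner sets, at most $\theta(G)$.

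The proof of Theorem \ref{thm:main} uses the symmetry of $\mu$ only in Step 2 of Section \ref{sec:rigid}. For non-symmetric walks we prove only the bound $1/2$. We expect that it cannot be improved in general, even when $\theta(G)=1/3$, because the forward and backward hitting measures of the walk may be mutually singular.

When $\theta(G)=1/3$ and $G$ has no unbounded quasimorphism, Theorem \ref{thm:main} is only an upper bound. Gowers's examples \cite{Gow} show that the truth can be much smaller. Finite quotients do not determine the answer in general, as $\Z$-valued quasimorphisms are invisible to them, but they may do so for rigid groups.

\begin{question}
Let $n\ge3$ and let $\mu$ be a symmetric generating measure on $\mathrm{SL}_n(\Z)$. Is the supremum of $\bar d(S)$ over product-free sets equal to the supremum of the densities of product-free sets in the finite quotients of $\mathrm{SL}_n(\Z)$?
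\end{question}

\end{document}
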